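\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bn}{{\bf n}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Loss of curvature at infinity]
{The loss of curvature at infinity as a drop of degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Siersma and Tib\u ar divides the curvature lost by a
degenerating family of complex affine hypersurfaces between the singular
locus and infinity. We give a short proof without stratifications or the
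theory of polar curves. The loss at infinity turns out to be the drop in
degree of a single polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a complex algebraic hypersurface $Y\subset\bC^{n+1}$, $n\ge1$, with
the metric it inherits from Euclidean space. Write $K$ for the
Lipschitz-Killing curvature of its regular part and ${\rm d}v$ for the volume
form. Up to a constant factor, the total curvature $\int_Y|K|\dd v$ counts
the critical points of a generic linear function on $Y_\reg$. This number may
drop when a family $X_s$ specialises to $X_0=Y$, and one asks where the
missing curvature goes.

The local answer is due to Langevin \cite{La} and Griffiths \cite{Gr}, who
computed the curvature that the Milnor fibre leaves at an isolated singular
point. Siersma and Tib\u ar gave the global answer \cite[Theorem 4.1]{ST}.
The loss is the sum of a polar multiplicity along $\Sing Y$ and of a
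non-negative integer, equal to the curvature that escapes from every ball.

Their argument rests on the theory of global polar curves. It uses Whitney
stratifications of the total space and of the projective closure of $Y$, the
polar curve theorem of \cite{Ti1}, and the generic invariance of polar
intersection multiplicities, see \cite{Ti2}. The purpose of these tools is to
ensure that the number of critical points escaping to infinity is the same
for all generic linear functions.

Here one polynomial replaces them. Multiply the linear forms
$t-\lambda\cdot x$ over the critical points $x\in X_s$ and clear
denominators. In the resulting polynomial $P$ we may set $s=0$. By unique
factorisation, the factors of $P|_{s=0}$ record the limits of the critical
points, and a point has escaped exactly when its factor has lost the variable
$t$. So the number of escaping points is
\[ \deg_t P-\deg_t P|_{s=0}. \]
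Its generic invariance just says that a non-zero leading coefficient is
generically non-zero. This leads to Theorem \ref{t:main}, which contains the
theorem of Siersma and Tib\u ar and allows the nearby fibres to be singular.
We also determine that the inner limit in their definition of the loss at
infinity exists for all but finitely many radii.

We keep from \cite{La, ST} the passage from points to curvature by the
exchange formula and dominated convergence. The polynomial $P$ is a Chow form
\cite{CW}, and the device of reading limits of solutions from the lowest term
in $s$ of such a form is familiar in elimination theory, see Canny \cite{Ca}.
Our contribution is to use it in place of the polar theory. Limits of
critical points and of tangent hyperplanes have also been studied through
conormal cycles, with finer results on the multiplicities, see
\cite{Kl, MRW, BB}. For real families see \cite{DG}. None of these results is
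used below.

In \S\ref{background} we prove the two classical facts that we need. The
polynomial $P$ is constructed in \S\ref{chow}, the theorem is proved in
\S\ref{main}, and \S\ref{examples} contains examples.

\section{Background on curvature and generic fibres}\label{background}

\subsection{The exchange formula}
For $Y=\{f=0\}$, let $Y_\reg$ be the set of points of $Y$ where
${\rm d}f\ne0$, and let $\Sing Y=Y\setminus Y_\reg$. These are the usual
notions when $f$ is square-free.\footnote{Multiple components are allowed and
count as singular. Example \ref{e:double} shows why.} Curvature integrals
over $Y$ are taken over $Y_\reg$. Let $\omega_n=\frac12\vol S^{2n}$. The
curvature is
\[ K(x)=\frac{\omega_n}{\vol S^{2n+1}}\int\det {\rm II}_{\bn}\dd\bn , \]
where $\bn$ runs over the circle of unit normals at $x$ and ${\rm II}_\bn$ is
the second fundamental form. With this normalisation the Gauss-Bonnet theorem
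for compact manifolds reads $\int K\dd v=\omega_n\chi$, as in \cite{ST}.

For $u\in\bC^n$ put $l_u(x)=u_1x_1+\dots+u_nx_n+x_{n+1}$. Thus $\bC^n$ is a
chart of the space $\check\bP^n$ of linear hyperplanes of $\bC^{n+1}$. We
denote by ${\rm d}u$ the Fubini-Study volume, normalised to have total
mass~$1$.

\begin{lemma}[Langevin \cite{La}]\label{l:exch}
Let $C(u)$ be the set of critical points of $l_u$ on $Y_\reg$. For every
Borel set $A\subset\bC^{n+1}$,
\[ \omega_n^{-1}\int_{Y\cap A}|K|\dd v=\int_{\bC^n}\#(C(u)\cap A)\dd u . \]
\end{lemma}

\begin{proof}
In suitable unitary coordinates centred at a regular point, $Y$ is a graph
$w=\frac12\sum a_jz_j^2+O(|z|^3)$ with $a_j\ge0$. Each ${\rm II}_\bn$ has
eigenvalues $\pm a_j$, and $\vol S^{2n+1}=2\pi^{n+1}/n!$. So at this point
$\omega_n^{-1}|K|=n!\,\pi^{-n}\prod a_j^2$. The Gauss map
$\nu:Y_\reg\to\check\bP^n$ is $z\mapsto(-a_jz_j)_j+O(|z|^2)$, in a chart
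where ${\rm d}u$ has density $n!\,\pi^{-n}$ at the origin. Hence
$\omega_n^{-1}|K|\dd v=\nu^*({\rm d}u)$. Since $C(u)=\nu^{-1}(u)$, the
statement is the change of variables formula for $\nu$.
\end{proof}

\subsection{Generic fibres}
The only algebraic input is the following form of the primitive element
theorem. We write $\lambda\cdot h=\sum\lambda_ih_i$.

\begin{lemma}\label{l:fibres}
Let $V$ be a smooth affine variety of pure dimension $k$, possibly empty, and
let $g:V\to\bC^k$ and $h:V\to\bC^r$ be regular maps. There is a non-zero
$D\in\bC[y_1,\dots,y_k]$ such that, over $\{D\ne0\}$, the map $g$ is an
unramified covering with $N\ge0$ sheets and
\[ \prod_{g(v)=y}\bigl(t-\lambda\cdot h(v)\bigr) \]
is a polynomial in $(t,\lambda)$ with coefficients in $\bC[y,1/D]$.
\end{lemma}

\begin{proof}
The ring $\bC[V]\otimes_{\bC[y]}\bC(y)$ is the product of the function fields
of the components of $V$ that dominate $\bC^k$. These are finite extensions
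of $\bC(y)$. Choosing primitive elements with distinct minimal polynomials,
we write the product as $\bC(y)[z]/(q)$, with $q$ monic and separable, of
degree $N$ say. This isomorphism involves finitely many denominators, so
$\bC[V][1/D]\simeq\bC[y,1/D][z]/(q)$ for some $D$. We may assume that $D$
vanishes wherever the discriminant of $q$ does. Over $\{D\ne0\}$ the points
of $g^{-1}(y)$ are then the $N$ simple roots of $q(y,\cdot)$. The $h_i$ are
polynomials in $z$ over $\bC[y,1/D]$, and the product is symmetric in the
roots.
\end{proof}

\section{Polar points and their Chow form}\label{chow}

\subsection{The polynomial $P$}\label{ss:P}
Let $F(s,x)$ be a polynomial on $\bC\times\bC^{n+1}$ with $F(0,\cdot)\ne0$.
Put $X=\{F=0\}$ and $X_s=\{F(s,\cdot)=0\}$. The critical points of $l_u$ on
$(X_s)_\reg$, or \emph{polar points}, form the set
\[ C(s,u)=\{x\in X_s \mid \partial_{n+1}F\ne0,\
   \partial_iF=u_i\,\partial_{n+1}F \text{ for } i\le n\}, \]
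where $\partial_i=\partial/\partial x_i$. These sets are the fibres of the map
\[ g=\Bigl(s,\frac{\partial_1F}{\partial_{n+1}F},\dots,
   \frac{\partial_nF}{\partial_{n+1}F}\Bigr):V\to\bC\times\bC^n,
   \qquad V=X\cap\{\partial_{n+1}F\ne0\}. \]
The variety $V$ is smooth and affine of dimension $n+1$, and $s$ is a
submersion on it. Lemma \ref{l:fibres}, applied to $g$ with $h=x$, gives an
integer $N$ and a polynomial $D(s,u)$. Applied to the restriction
$g_0:V\cap\{s=0\}\to\bC^n$, it gives $N_0$ and $D_0(u)$.

Multiply the product of Lemma \ref{l:fibres} by a power of $D$ to clear its
denominators, then divide by the largest possible power of $s$. We obtain a
polynomial $P$ in $(s,u,t,\lambda)$, \emph{not divisible by $s$}, such that
\begin{equation}\label{eq:P}
 P_{s,u}(t,\lambda)=\frac{D(s,u)^a}{s^b}\prod_{x\in C(s,u)}(t-\lambda\cdot x)
 \qquad\text{whenever } sD(s,u)\ne0 .
\end{equation}
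Thus $\deg_tP=N$. Put $M=\deg_tP|_{s=0}$. Let $\Omega\subset\bC^n$ be the
non-empty Zariski-open set defined by
\[ D(\cdot,u)\not\equiv0,\qquad D_0(u)\ne0,\qquad \deg_tP_{0,u}=M . \]
For $u\in\Omega$, the set $C(s,u)$ has $N$ points for all small $s\ne0$.

\subsection{Limits of polar points}

\begin{lemma}\label{l:limit}
Let $u\in\Omega$. There is a factorisation
\begin{equation}\label{eq:P0}
 P_{0,u}(t,\lambda)=Q_u(\lambda)\prod_{j=1}^M\bigl(t-\lambda\cdot p_j(u)\bigr),
 \qquad Q_u\ne0 .
\end{equation}
As $s\to0$, $M$ points of $C(s,u)$ tend to $p_1(u),\dots,p_M(u)$ and the
other $N-M$ tend to infinity. Exactly $N_0$ of the $p_j(u)$ lie in
$(X_0)_\reg$, and the other $M-N_0$ lie in $\Sing X_0$.
\end{lemma}

\begin{proof}
The linear forms $L_x=(t-\lambda\cdot x)/\sqrt{1+|x|^2}$ have norm $1$. Any
sequence $s\to0$ therefore has a subsequence along which the $N$ forms $L_x$,
$x\in C(s,u)$, converge to non-zero forms. A limit form is free of $t$ if $x$
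tends to infinity. Otherwise $x$ tends to a point $p$ and the limit is $L_p$.
By (\ref{eq:P}), the product of the limit forms is proportional to
$P_{0,u}$, which is non-zero and of degree $M$ in $t$. This gives
(\ref{eq:P0}). By unique factorisation, the list of the $p_j(u)$, with its
repetitions, does not depend on the sequence. The convergence follows.

The $p_j(u)$ lie in $X_0$ and satisfy $\partial_iF=u_i\,\partial_{n+1}F$, so
those in $(X_0)_\reg$ belong to $C(0,u)$. Conversely, let $p$ be one of the
$N_0$ points of $C(0,u)$. Since $D_0(u)\ne0$, the map $g_0$ is a local
isomorphism at $p$, hence so is $g$ at $(0,p)$. So exactly one point of
$C(s,u)$ tends to $p$.
\end{proof}

For $u\in\Omega$, the \emph{polar curve} $\Gamma_u\subset X$ is the closure
of the curve $\{(s,x)\mid sD(s,u)\ne0,\ x\in C(s,u)\}$. Its intersection
multiplicity with $X_0=\{s=0\}$ at a point $p$ is the local degree of $s$ on
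$\Gamma_u$, that is, the number of points of $C(s,u)$ tending to $p$. So the
last assertion of Lemma \ref{l:limit} says that
\begin{equation}\label{eq:mult}
 \mult_{\rm sing}(\Gamma_u,X_0):=\sum_{p\in\Sing X_0}\mult_p(\Gamma_u,X_0)
 =M-N_0 .
\end{equation}

\section{Vanishing curvature and the affine class}\label{main}

\subsection{The main formula}
Let $B_R\subset\bC^{n+1}$ be the ball $\{|x|\le R\}$.

\begin{theorem}\label{t:main}
Let $Y\subset\bC^{n+1}$ be any algebraic hypersurface and let $\{X_s\}$ be
any polynomial family with $X_0=Y$. Then the limit
\begin{equation}\label{eq:inf}
 \alpha(\infty):=\omega_n^{-1}\lim_{R\to\infty}\lim_{s\to0}
 \int_{X_s\setminus B_R}|K|\dd v
\end{equation}
exists, the inner limit existing for all but finitely many $R$. It equals the
non-negative integer $\deg_tP-\deg_tP|_{s=0}$. For every $u\in\Omega$,
\begin{equation}\label{eq:main}
 \lim_{s\to0}\omega_n^{-1}\int_{X_s}|K|\dd v
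 =\omega_n^{-1}\int_{X_0}|K|\dd v+\mult_{\rm sing}(\Gamma_u,X_0)
 +\alpha(\infty).
\end{equation}
\end{theorem}

\begin{proof}
For small $s\ne0$ we have $D(s,\cdot)\not\equiv0$, so $\#C(s,u)=N$ for almost
all $u$. Likewise $\#C(0,u)=N_0$ for almost all $u$. By Lemma \ref{l:exch},
the normalised total curvatures of $X_s$ and $X_0$ are $N$ and $N_0$. In view
of (\ref{eq:mult}), formula (\ref{eq:main}) becomes the identity
\[ N=N_0+(M-N_0)+(N-M) \]
once we show that $\alpha(\infty)=N-M$.

First we check that, apart from finitely many $R$, the sphere $|x|=R$ contains
no $p_j(u)$ for almost all $u$. By (\ref{eq:P0}), the pairs $(u,p_j(u))$ form
the algebraic subset of $\Omega\times\bC^{n+1}$ on which
$P_{0,u}(\lambda\cdot p,\lambda)=0$ for all $\lambda$. This set has finite
fibres over $\Omega$, so it is a finite union of connected complex manifolds
of dimension $\le n$. On each of them the real analytic function $|p|^2$
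either is constant, which excludes one value of $R$, or has level sets of
$2n$-dimensional measure zero. Such level sets project to null sets in
$\Omega$.

For the remaining $R$, Lemmas \ref{l:exch} and \ref{l:limit} and dominated
convergence, with the bound $N$, give
\begin{align*}
 \lim_{s\to0}\omega_n^{-1}\int_{X_s\setminus B_R}|K|\dd v
 &=\lim_{s\to0}\int_\Omega\#\bigl(C(s,u)\setminus B_R\bigr)\dd u\\
 &=N-M+\int_\Omega\#\{j : |p_j(u)|>R\}\dd u .
\end{align*}
The last integrand is at most $M$ and tends to $0$ pointwise as $R\to\infty$.
Hence $\alpha(\infty)=N-M$.
\end{proof}

\begin{remark}\label{r:compare}
Formula (\ref{eq:main}) is the formula of \cite[Theorem 4.1]{ST}, where $X_s$
is assumed non-singular for $s\ne0$. The middle term is written there as
$\mult(\Gamma_{\mathcal S}(\sigma,l_H),X_0)$. As its proof specifies, it
counts the points of the stratified polar curve $\Gamma_{\mathcal S}$ that
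tend to $\Sing X_0$. Let us check, for $F(0,\cdot)$ square-free and $u$
generic, that $\Gamma_{\mathcal S}$ and $\Gamma_u$ give the same count.

To define $\Gamma_{\mathcal S}$, one removes the stratified critical points
of $s$ and of $l_u$ from those of the pair $(l_u,s)$, and takes the closure.
The lower strata lie in $X_0$, so they are removed. What remains is given by
$x\in C(s,u)$ and $\partial_sF\ne0$. Near $s=0$, therefore,
$\Gamma_{\mathcal S}$ is $\Gamma_u$ without its branches contained in
$\{\partial_sF=0\}$. A fixed subvariety of $V$ of dimension $\le n$ contains
no branch of a generic $\Gamma_u$. So an omitted branch lies in a component
of $X$ on which $\partial_sF\equiv0$. Such a component is a cylinder
$\bC\times Y'$, and the branch is $\bC\times\{p\}$ with $p$ critical for
$l_u$ on $Y'$. As $\dim(Y'\cap\Sing Y)<n$, we have $p\notin\Sing Y$ for
generic $u$.
\end{remark}

\subsection{The affine class}
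The integer $N_0$ is the affine class of $Y$. Suppose that, for $s\ne0$, the
projective closure of $X_s$ is smooth, of degree $d$, and transverse to the
hyperplane at infinity. For generic $u$ the equations of $C(s,u)$ then have
only simple solutions, none of them at infinity, so $N=d(d-1)^n$ by
B\'ezout's theorem. We recover the Pl\"ucker-type formula of
\cite[\S4.2]{ST}:
\[ N_0=d(d-1)^n-\mult_{\rm sing}(\Gamma_u,X_0)-\alpha(\infty). \]

\section{Examples}\label{examples}

\begin{example}\label{e:three}
Let $F=x_1x_2-x_1^3-s(1+x_1^4)$. The curve $X_0$ is the union of a line and a
parabola, with a node at the origin. For $s\ne0$ the curve $X_s$ is the graph
$x_2=x_1^2+s(x_1^{-1}+x_1^3)$, and its polar points are given by
\[ 3sx_1^4+2x_1^3+ux_1^2-s=0 . \]
So $N=4$. For $u\ne0$, one polar point tends to $(-u/2,u^2/4)$, two tend to
the node, and one escapes in the direction of the $x_2$-axis. Accordingly,
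for generic $u$, the polynomial $P_{0,u}$ is proportional to
\[ \Bigl(t+\frac u2\lambda_1-\frac{u^2}4\lambda_2\Bigr)\cdot t^2\cdot\lambda_2 ,\]
and (\ref{eq:main}) reads $4=1+2+1$.
\end{example}

\begin{example}\label{e:radius}
The inner limit in (\ref{eq:inf}) may fail to exist for some $R$. For
$F=(x_1-1-s)x_2-s^4$, the polar points are
$(1+s,0)\pm s^2(u^{-1/2},u^{1/2})$. For small real $s$ they lie outside $B_1$
if $s>0$ and inside if $s<0$. The normalised curvature of $X_s\setminus B_1$
thus tends to $2$ from one side and to $0$ from the other.
\end{example}

\begin{example}\label{e:double}
For $F=(x_2-x_1^2)^2-s$, two disjoint parabolas merge into one. The two polar
points have the same finite limit, and (\ref{eq:main}) reads $2=0+2+0$. If
$X_0$ were regarded as a smooth reduced parabola, the right hand side would
be $1+0+0$. This is the reason for counting multiple components as singular.
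\end{example}

\end{document}
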